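\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\begin{document}
\title{The Standard $(2,2)$-Conjecture holds up to a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard $(2,2)$-Conjecture states that every graph with no isolated edge or triangle decomposes into two subgraphs, each having an edge weighting by $1$ and $2$ under which adjacent vertices get different sums. Przyby{\l}o confirmed it for minimum degree at least $10^6$. We prove that it holds for all graphs up to a single matching, in two senses: it suffices either to delete a matching, or to allow the weight $3$ on a matching in one of the two subgraphs. The latter matching meets only vertices of degree at least $6$, so the conjecture itself follows for graphs of maximum degree at most $5$. We also prove the conjecture for all $4$-colourable graphs, and hence for planar graphs. The proofs combine the layering method of Deng and Qiu with the theorem of Thomassen, Wu and Zhang on bipartite graphs.
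\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Given a weighting of the edges of a graph, the \emph{sum} of a vertex is the total weight of its incident edges. The weighting is \emph{neighbour sum distinguishing} if adjacent vertices have different sums. A graph that has such a weighting with values in a set $W$ is \emph{$W$-weight colourable}. The 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT} predicted that every graph without isolated edges is $\{1,2,3\}$-weight colourable. Kalkowski, Karo\'nski and Pfender~\cite{KKP} showed that five weights suffice, and Keusch~\cite{Keusch} proved the conjecture. Its total variant, the 1--2 Conjecture of Przyby{\l}o and Wo\'zniak~\cite{PW}, allows only the weights $1$ and $2$ but puts them on vertices as well as edges. It was proved by Deng and Qiu~\cite{DQ1,DQ2}.

Less is known about what the weights $1$ and $2$ can do on edges alone. Recognizing $\{1,2\}$-weight colourable graphs is NP-complete~\cite{DW}, even among cubic planar graphs~\cite{MSi}, although the bipartite ones were characterized by Thomassen, Wu and Zhang~\cite{TWZ}. Baudon et al.~\cite{Baudon} proposed that one partition of the edge set removes all obstacles except two trivial ones. This is the \emph{Standard $(2,2)$-Conjecture}.

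\begin{conjecture}\label{Conj}
If no component of a graph is $K_2$ or $K_3$, then the graph has a decomposition into two $\{1,2\}$-weight colourable subgraphs.
\end{conjecture}

It was verified in~\cite{Baudon} for several classes, including bipartite, $2$-degenerate and subcubic graphs. Przyby{\l}o~\cite{Prz} proved it for graphs of minimum degree at least $10^6$ by a probabilistic argument.

We prove two results that need no assumption on degrees. Every graph satisfies the conclusion of Conjecture~\ref{Conj} after a suitable matching is deleted (Theorem~\ref{ThDelete}). Alternatively, under the hypothesis of the conjecture, all edges can be kept if the weight $3$ is allowed on a matching in one of the subgraphs (Theorem~\ref{ThThree}). The second result gives the conjecture itself whenever the vertices of degree at least $6$ are pairwise non-adjacent, and so for maximum degree at most $5$. We also prove the conjecture for all $4$-colourable graphs (Theorem~\ref{ThFour}). This covers planar graphs and the three classes named above. We do not prove Conjecture~\ref{Conj} in full; the remaining obstacle is described in Section~\ref{SecRemarks}.

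\section{Basic Tools}

For brevity, a graph is \emph{good} if it is $\{1,2\}$-weight colourable, and \emph{bad} otherwise. We describe a decomposition by colouring the edges red and blue. Both colour classes are regarded as spanning subgraphs, and a component with one vertex is \emph{trivial}.

A weighting $c$ of the consecutive edges $e_1,\ldots,e_k$ of a path by $1$ and $2$ is \emph{alternating} if $c(e_{i+2})=3-c(e_i)$ for $1\leq i\leq k-2$. We allow the two ends of the path to coincide. Such a weighting distinguishes consecutive inner vertices, provided they have no other edges. The weights of one odd-indexed and one even-indexed edge may be prescribed freely. A leaf has a smaller sum than its neighbour unless their edge is isolated, so all paths other than $K_2$ are good.

Take a cycle of length $2$ modulo $4$ and mark every second edge. Then repeatedly take another cycle of this kind and identify one of its marked edges with a marked edge of the current graph. We call any resulting graph a \emph{cactus}. The cacti and $K_2$ are exactly the simple odd multi-cacti of~\cite{TWZ}; see also~\cite{MSz}.

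\begin{theorem}[Thomassen, Wu and Zhang~\cite{TWZ}]\label{ThTWZ}
A connected bipartite graph is bad if and only if it is $K_2$ or a cactus.
\end{theorem}

A cactus is $2$-connected, and its last cycle contains four consecutive vertices of degree $2$. By induction, its marked edges form a perfect matching and the two ends of each marked edge have equal degrees. We call these ends \emph{mates}.

An edge of a cactus is \emph{outer} if it lies on only one of the cycles used in the construction. The outer edges form a connected spanning subgraph, because each new cycle joins the ends of the identified edge by a path of outer edges. Every constituent cycle has at least three outer edges, and any two of them form an edge cut. Hence deleting an outer edge leaves a connected graph with a bridge. We also regard the edge of $K_2$ as outer.

\begin{observation}\label{ObsGood}
\begin{itemize}
\item[(a)] A bipartite graph is good if all vertices of one side have degree at least $3$.
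\item[(b)] A connected bipartite graph with a bridge and at least two edges is good.
\item[(c)] A good bipartite graph remains good and bipartite after adding an edge between two distinct components that are not both trivial.
\end{itemize}
\end{observation}
\begin{pf}
Parts (a) and (b) follow from Theorem~\ref{ThTWZ} and the properties above. Part (c) follows from (b). \qed
\end{pf}

Our main recolouring tool handles an edge whose ends lie in the same component.

\begin{lemma}\label{LemExchange}
Suppose that the edges of a graph are coloured red and blue so that the red graph is bipartite and good. Let $vw$ be a blue edge with both ends in one red component $C$. Assume that $C$ is not a path $vuw$ whose middle vertex has no blue edge. Then one of the following operations can be performed so that the red graph remains bipartite and good:
\begin{itemize}
\item[($1^\circ$)] one red edge incident with $v$ or $w$ becomes blue;
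\item[($2^\circ$)] $vw$ becomes red and a red edge $vu$ becomes blue, where $u$ already has a blue edge.
\end{itemize}
\end{lemma}
\begin{pf}
Suppose first that some red edge at $v$ or $w$ is not a bridge of $C$. We shall use ($1^\circ$), so by symmetry let this edge be $vu$. We are done unless $K=C-vu$ is a cactus. Let $X\ni v$ and $Y$ be the sides of $C$. For a spanning subgraph $C'$ of $C$ put
$$\Phi(C')=\sum_{x\in X}d_{C'}(x)^2-\sum_{y\in Y}d_{C'}(y)^2 .$$
Since mates have equal degrees, $\Phi(C')=0$ whenever $C'$ is connected and bad. For an edge $xy$ of $C$ with $x\in X$ we have
$$\Phi(C-xy)=\Phi(C)-2\bigl(d_C(x)-d_C(y)\bigr).$$
Let $v'$ and $w'$ be the mates of $v$ and $w$ in $K$. As $v'\neq u$, the difference $d_C(x)-d_C(y)$ equals $1$ for the edge $vv'$. The red edge $ww'$ does not contain $v$, since $vw$ is blue, so its difference is at most $0$. Thus $\Phi(C-vv')\neq\Phi(C-ww')$. Both graphs are connected, because $K$ has no bridge. One of them is therefore good.

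Now suppose that all red edges at $v$ and $w$ are bridges. Let $P$ be a path from $v$ to $w$ in $C$, with first edge $vu$. Note that $u\neq w$. If $u$ has a blue edge, apply ($2^\circ$). The graph $C-vu+vw$ is connected and bipartite, has at least two edges, and has the bridge $vw$, so it is good.

Otherwise let $C_v\ni v$ and $C_u\ni u,w$ be the components of $C-vu$. Each is trivial or has a bridge, so we may apply ($1^\circ$) to $vu$ unless one of them is $K_2$. If $C_v$ is a single edge $vx$, recolour $vx$ instead; the graph $C-x$ contains $P$ and has a bridge. If $C_u$ is the single edge $uw$, recolour $uw$ instead. The graph $C-w$ has the bridge $vu$, and by our assumption on $C$ it has another edge. \qed
\end{pf}

The next lemma is essentially Lemma~1 of Deng and Qiu~\cite{DQ2}. We write $\varphi(U)=\sum_{u\in U}\varphi(u)$.

\begin{lemma}\label{LemHall}
Let $\varphi$ assign non-negative integers to the vertices of a graph, and let $I$ be an independent set maximizing $\varphi(I)$. Let $U$ be a set of vertices outside $I$, ordered so that each $u\in U$ has at most $\varphi(u)-1$ later neighbours in $U$. Then every $u\in U$ can be assigned to a neighbour in $I$ so that each $x\in I$ receives at most $\varphi(x)$ vertices.
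\end{lemma}
\begin{pf}
Given $U'\subseteq U$, repeatedly select its first remaining vertex and remove it together with its neighbours. The selected vertices form an independent set $J$ with $\varphi(J)\geq|U'|$. Since $(I\setminus N(J))\cup J$ is independent,
$$|U'|\leq\varphi(J)\leq\varphi(I\cap N(J))\leq\varphi(I\cap N(U')).$$
Now apply Hall's theorem with $\varphi(x)$ copies of each $x\in I$. \qed
\end{pf}

Our last tool refines the algorithm of Deng and Qiu~\cite{DQ2}. The layers and the general step in its proof are theirs. We change the final step and keep track of the vertices that need a non-zero vertex weight $\tau$.

\begin{lemma}\label{LemLayers}
Let $F$ be a graph, $b:V(F)\to\{3,4,\ldots\}$ and $S\subseteq b^{-1}(3)$. Put $h(v)=d_F(v)+1$ for $v\in S$, and $h(v)=d_F(v)$ otherwise. There are $E'\subseteq E(F)$ and $\tau:V(F)\to\{0,1,2\}$ such that
$$f(v):=b(v)+d_{E'}(v)+\tau(v)$$
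is a proper vertex colouring of $F$ with the following properties. Here $p(v)$ is the number of neighbours $w$ of $v$ with $f(w)>f(v)$ and $\tau(w)>0$.
\begin{itemize}
\item[(i)] $f(v)\leq b(v)+h(v)$ for every $v$, and $f(v)\geq4$ for $v\in S$.
\item[(ii)] If $\tau(v)=2$, then $b(v)=3$ and $f(v)\geq6$.
\item[(iii)] If $\tau(v)>0$, then $p(v)+1\leq f(v)-b(v)\leq h(v)-p(v)$.
\item[(iv)] If $\tau(v)>0$, $b(v)=3$ and $f(v)=5$, then $p(v)=0$.
\end{itemize}
\end{lemma}
\begin{pf}
We first define layers $L_3,L_4,\ldots$. Let $W_3=b^{-1}(3)\setminus S$. For $\ell\geq4$, let $W_\ell$ consist of the vertices with $b(v)\leq\ell$ that lie in no earlier layer. Put $\varphi_\ell(v)=\ell-b(v)$. Choose an independent set $L_\ell\subseteq W_\ell$ that maximizes $\varphi_\ell(L_\ell)$ and, subject to this, is maximal under inclusion.

Every vertex of $W_\ell\setminus L_\ell$ has a neighbour in $L_\ell$, so each vertex eventually enters a layer. Set $f(v)=\ell$ for $v\in L_\ell$. This colouring is proper. A vertex $v$ has a neighbour in each of $L_{b(v)},\ldots,L_{f(v)-1}$, except possibly in $L_3$ when $v\in S$. This gives (i) and the second inequality of (iii).

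We now build $E'$, starting from the empty set. Throughout, $\tau(v)$ denotes the current value of $f(v)-b(v)-d_{E'}(v)$, and $p(v)$ refers to the current $\tau$. To \emph{saturate} a vertex set means to add edges inside it to $E'$, one at a time, for as long as some such edge outside $E'$ has $\tau>0$ at both ends. We perform one step for each $\ell$, decreasing from $\max\{4,\max f\}$ to $4$. Before step $\ell$ the following will hold:
\begin{itemize}
\item $\tau\geq0$, and both ends of every edge of $E'$ have $f>\ell$;
\item every $v$ with $\tau(v)\geq2$ is joined by $E'$ to each layer $L_j$ with $\ell<j<f(v)$.
\end{itemize}
Both conditions are trivial at the start.

Step $\ell$ begins by saturating $\{v:f(v)>\ell\}$. Then let
$$U=\{v:f(v)>\ell,\ \tau(v)\geq2\}.$$
Each $v\in U$ has at least $f(v)-\ell-1$ edges of $E'$ to lower layers. By saturation it has at least $p(v)$ such edges to higher layers. Hence
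\begin{equation}\label{EqKey}
p(v)+\tau(v)\leq\varphi_\ell(v)+1\qquad\text{for } v\in U.
\end{equation}
In particular $p(v)\leq\varphi_\ell(v)-1$, so $b(v)<\ell$ and $U\subseteq W_\ell\setminus L_\ell$.

If $\ell\geq5$, order $U$ by non-decreasing $f$ and apply Lemma~\ref{LemHall} in $F[W_\ell]$. Add to $E'$ the edges from the vertices of $U$ to their assigned neighbours in $L_\ell$. Each $x\in L_\ell$ receives at most $\varphi_\ell(x)=f(x)-b(x)$ edges, so both conditions hold for $\ell-1$.

If $\ell=4$, then (\ref{EqKey}) gives $b(v)=3$, $\tau(v)=2$ and $p(v)=0$ for all $v\in U$. Thus $U$ is independent. Put
$$U'=\{v\in L_5:b(v)=3,\ \tau(v)>0\},\qquad U''=U'\cup\bigl(U\setminus N(U')\bigr).$$
The set $U''\subseteq W_4\setminus L_4$ is independent and $\varphi_4=1$ on it. Apply Lemma~\ref{LemHall} to $U''$, add the corresponding edges to $E'$, and finally saturate $V(F)$.

Now $\tau\geq0$, and $\tau\leq1$ on $L_3\cup L_4$. So $\tau(v)\geq2$ is possible only for $v\in U\setminus U''$, where $\tau(v)\leq2$, $b(v)=3$ and $f(v)\geq6$. This proves (ii). The final saturation gives $d_{E'}(v)\geq p(v)$ whenever $\tau(v)>0$, which is the first inequality of (iii). A vertex as in (iv) belonged to $U'$, so it also has an edge of $E'$ to $L_4$. Then $1+p(v)+\tau(v)\leq2$, and (iv) follows. \qed
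\end{pf}

\section{General Idea of the Proofs}\label{SecIdea}

Our results are the following.

\begin{theorem}\label{ThDelete}
Every graph $G$ has a matching $M$ such that $G-M$ decomposes into two $\{1,2\}$-weight colourable subgraphs, one of which is bipartite.
\end{theorem}

\begin{theorem}\label{ThThree}
Every graph $G$ with no component $K_2$ or $K_3$ decomposes into a bipartite $\{1,2\}$-weight colourable subgraph and a subgraph with a neighbour sum distinguishing $\{1,2,3\}$-weighting in which the edges of weight $3$ form a matching. Both ends of each such edge have degree at least $6$ in $G$.

In particular, Conjecture~\ref{Conj} holds for every graph in which no two vertices of degree at least $6$ are adjacent.
\end{theorem}

\begin{theorem}\label{ThFour}
Every $4$-colourable graph with no component $K_2$ or $K_3$ decomposes into two bipartite $\{1,2\}$-weight colourable subgraphs.
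\end{theorem}

Theorem~\ref{ThFour} follows by repeated use of Lemma~\ref{LemExchange}. For the other two, we choose an independent set $I$, colour its incident edges red and colour the rest blue. Lemma~\ref{LemLayers} weights the blue graph, but it needs vertex weights. We imitate a vertex weight by recolouring blue an edge to $I$, and call such an edge an \emph{anchor}. Edges to an independent set also serve to correct sums in the work of Keusch~\cite{Keusch} and Deng~\cite{Deng}.

A vertex of $I$ must carry few anchors, both to keep its blue sum small and to keep three red edges. However, Lemma~\ref{LemLayers} may ask for vertex weights on a large clique. We use the fact that two adjacent vertices can be corrected together by changing the weight of their common edge by one. After this is done along a maximal matching, the uncorrected vertices are independent and Lemma~\ref{LemHall} applies. The change may produce the weight $0$ or $3$, which accounts for the matchings in the two theorems.

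The two proofs share the following setting. Given $\kappa\in\{1,2\}$, put
$$\varphi(v)=\min\bigl\{\kappa,\max\{d_G(v)-3,0\}\bigr\}.$$
Among the independent sets consisting of vertices of degree at least $3$, choose $I$ to maximize $\varphi(I)$ and, subject to this, to be maximal under inclusion. Then $I$ maximizes $\varphi$ among all independent sets of $G$. Let
$$H=G-I,\qquad A=\{v\in V(H):d_H(v)\geq3\},\qquad F=H[A].$$
By maximality every vertex of $A$ has a neighbour in $I$, so
\begin{equation}\label{EqDegree}
d_G(v)\geq d_H(v)+1\geq4\qquad\text{for }v\in A.
\end{equation}
Initially $H$ is blue and all other edges are red. If each $u\in I$ is given at most $\varphi(u)$ anchors, it keeps at least three red edges. The red graph is then good by Observation~\ref{ObsGood}(a).

The components of $H$ that avoid $A$ are paths and cycles. In the other components, the edges outside $F$ split into \emph{threads}. A thread is a path $v_0v_1\ldots v_k$ in which $v_0\in A$, the inner vertices have degree $2$ in $H$, and $v_k$ lies in $A$ or is a leaf of $H$. We allow $v_k=v_0$, and write $e_i=v_{i-1}v_i$.

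\section{Proof of Theorem~\ref{ThDelete}}

We use the setting of Section~\ref{SecIdea} with $\kappa=1$.

\subsection{Vertices of Small Degree}

Put into $M$ one edge of each component of $H$ that is a cycle or $K_2$. What remains of the components avoiding $A$ consists of paths other than $K_2$, and is good.

Consider a thread of length $k$. If $k=1$, give its edge weight $1$. If $k\not\equiv1\pmod 4$, choose an alternating weighting in which $e_2$ and $e_{k-1}$ have weight $1$. This is possible because $2$ and $k-1$ have different parities or are congruent modulo $4$. If $k\equiv1\pmod4$ and $k\geq5$, put $e_3$ into $M$, give $e_1$ and $e_2$ weight $1$, and weight $e_4,\ldots,e_k$ alternately with $e_{k-1}$ of weight $1$.

So far $M$ is a matching that avoids $A$. The ends of every remaining edge of $H-A$ have different sums.

\subsection{The Remaining Weights}

Let $X$ be a largest independent set of $F$. By (\ref{EqDegree}) and Lemma~\ref{LemHall}, there are distinct neighbours $u_x\in I$ of the vertices $x\in X$, all with $\varphi(u_x)=1$. For $v\in A$ let $a(v)$ be the total weight of the thread edges at $v$, increased by $1$ if $v\in X$.

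Apply Lemma~\ref{LemLayers} to $F$ with $S=\emptyset$ and $b(v)=K-a(v)-2d_F(v)$, where the integer $K$ is so large that $b\geq4$. By (ii), $\tau$ takes only the values $0$ and $1$. The function
$$g(v):=K-f(v)=a(v)+2d_F(v)-d_{E'}(v)-\tau(v)$$
is a proper colouring of $F$, and by (i),
\begin{equation}\label{EqG}
g(v)\geq a(v)+d_F(v).
\end{equation}
We shall make $g(v)$ the blue sum of each $v\in A$. Begin by giving weight $1$ to the edges of $E'$ and weight $2$ to the other edges of $F$.

Let $D=\{v\in A\setminus X:\tau(v)=1\}$, and let $N_1$ be a maximal matching of $F[D]$. The set $J$ of vertices of $D$ missed by $N_1$ is independent. Lemma~\ref{LemHall}, applied in $F$ with all vertex weights equal to $1$, gives a matching $N_2$ of $J$ into $X$. Then $N_1\cup N_2$ is a matching. Decrease the weight of each of its edges by $1$, and put the edges that reach weight $0$ into $M$. The set $M$ is still a matching, and every $v\in A\setminus X$ now has sum $g(v)$.

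For $x\in X$, let $m(x)=1$ if $N_2$ covers $x$, and $m(x)=0$ otherwise. The sum of $x$ falls short of $g(x)$ by
$$1-\tau(x)+m(x)\in\{0,1,2\}.$$
If this number is positive, make $xu_x$ an anchor with that weight.

\subsection{Final Analysis}

The red graph is bipartite and good. In the blue graph, the ends of each edge of $F-M$ are distinguished by $g$. If $xu_x$ is an anchor, then $u_x$ is a blue leaf, while $x$ keeps at least two edges of $H$.

It remains to consider a thread edge $vy$ of weight $\omega$ with $v\in A$. The sum of $y$ is at most $\omega+1$. Since $d_H(v)\geq3$, inequality (\ref{EqG}) shows that the sum of $v$ is at least $\omega+2$. Hence the blue subgraph of $G-M$ is good. \qed

\section{Proof of Theorem~\ref{ThThree}}

We may assume that $G$ is connected. A path other than $K_2$ is good, and a cycle other than $K_3$ splits into two paths of length at least $2$. We may therefore assume that $G$ has a vertex of degree at least $3$. Use the setting of Section~\ref{SecIdea} with $\kappa=2$. Then $I\neq\emptyset$, so every component of $H$ is joined to $I$.

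\subsection{Initial Weights}

Weight each thread alternately, as $1,2,2,1,\ldots$ if its length is divisible by $4$ and as $1,1,2,2,\ldots$ otherwise. Neither the first two nor the last two edges of a thread both have weight $2$. So every vertex of $H-A$ with a neighbour in $A$ has sum at most $3$.

For $v\in A$, let $b(v)$ be $d_F(v)$ plus the total weight of the thread edges at $v$. Thus $b(v)\geq d_H(v)\geq3$. Let $S$ consist of the vertices with $b(v)=3$ that are incident with a thread edge. Apply Lemma~\ref{LemLayers}, and give weight $2$ to the edges of $E'$ and weight $1$ to the other edges of $F$. Each $v\in A$ now has sum $f(v)-\tau(v)$.

We shall raise this sum to $f(v)$. This will distinguish the ends of all edges in the components of $H$ that meet $A$, because $f$ is proper and $f(v)\geq4$ whenever $v$ is incident with a thread edge. The definitions and (i) give
\begin{equation}\label{EqBounds}
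h(v)\leq d_H(v)\qquad\text{and}\qquad f(v)\leq b(v)+h(v)\leq2d_H(v).
\end{equation}
In particular, by (ii), $\tau(v)=2$ implies $d_H(v)=3$ and $f(v)=6$.

Next consider each cycle component of $H$ whose vertices all have degree at least $4$ in $G$. Choose a \emph{root} $v$ on it, and weight the cycle alternately from $v$ as $2,1,1,2,2,\ldots$. Let $\omega$ be the last weight, and put $\tau(v)=1$ and $f(v)=3+\omega$. Once the sum of $v$ is raised by $1$ to $f(v)$, it exceeds the sums of both its neighbours on the cycle, which are $3$ and at most $2+\omega$.

The remaining cycle components of $H$, together with its components isomorphic to $K_2$, are called \emph{deferred}. All other components of $H$ are good paths.

\subsection{The Matching and the Anchors}

Let $N$ be a maximal matching in the subgraph of $F$ induced by the vertices with $\tau(v)>0$ and $d_H(v)\geq5$. Increase the weight of every edge of $N$ by $1$. Each vertex covered by $N$ has $\tau=1$, so its sum becomes $f(v)$. Only edges of $N$ will ever have weight $3$. By (\ref{EqDegree}), their ends have degree at least $6$ in $G$.

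Let $D$ consist of the roots and of the vertices of $A$ with $\tau>0$ that are not covered by $N$. Order $D$ by non-decreasing $f$. We claim that each $v\in D$ has at most $\varphi(v)-1$ later neighbours in $D$.
\begin{itemize}
\item A root has no neighbour in $D$ and has $\varphi(v)\geq1$.
\item Let $d_H(v)=3$, so that $\varphi(v)\geq1$. If $p(v)\geq1$, then (iii) forces $h(v)=3$ and $f(v)-b(v)=2$. The first equality means that $d_F(v)=3$ or $v\in S$, and in both cases $b(v)=3$. This contradicts (iv). Thus $p(v)=0$.
\item Let $d_H(v)=4$. Then $\varphi(v)=2$, and $p(v)\leq1$ by (iii) and (\ref{EqBounds}).
\item Let $d_H(v)\geq5$. Again $\varphi(v)=2$, so we may assume $p(v)\geq2$. By (iii), $f(v)\geq b(v)+3\geq8$. A later neighbour $w\in D$ would have $f(w)\geq9$, and hence $d_H(w)\geq5$ by (\ref{EqBounds}). This contradicts the maximality of $N$.
\end{itemize}

By Lemma~\ref{LemHall}, we can choose an anchor at every $v\in D$ so that each $u\in I$ gets at most $\varphi(u)$ anchors. Give the anchor at $v$ weight $\tau(v)$. All vertices of $A$ and all roots now have sum $f$, and the red graph is bipartite and good. Moreover:
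\begin{itemize}
\item[($*$)] Each $u\in I$ has at most two anchors. The other end of an anchor has sum at least $4$, and has sum $6$ if the anchor has weight $2$.
\end{itemize}

\subsection{Deferred Components}

We treat the deferred components one at a time, keeping the red graph bipartite and good. Treating a component $Q$ recolours only edges of $Q$ and edges between $Q$ and $I$. So when its turn comes, $Q$ is still joined to $I$ by a red edge.

If an edge of $Q$ joins two distinct red components that are not both trivial, recolour it red, using Observation~\ref{ObsGood}(c). What remains of $Q$ is edgeless or is a path of length at least $2$.

Otherwise all vertices of $Q$ lie in one red component $C$. If $Q$ is a single edge $vw$, apply Lemma~\ref{LemExchange}. Its excluded case would give $G=K_3$.

If $Q$ is a cycle, it has a vertex $v$ with $d_G(v)\leq3$. This vertex is a leaf of $C$, with red edge $vu$, say. Let $w$ be a neighbour of $v$ on $Q$, and recolour $vu$ blue and $vw$ red. This only moves a leaf of $C$, so the component is good by Observation~\ref{ObsGood}(b).

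In the end, the blue edges coming from each deferred component, if there are any, form either a separate path of length at least $2$ or a pendant path attached at a vertex $u\in I$. A pendant path of length $1$ arises only from operation ($2^\circ$), and then $u$ has another blue edge.

\subsection{Final Analysis}

Weight all separate paths alternately. It remains to weight the pendant paths. Fix $u\in I$. Let $t$ be the number of pendant paths at $u$, and let $\beta\leq4$ be the total weight of its anchors. By choosing the weights of the first edges of these paths, we can give $u$ any sum from $\beta+t$ to $\beta+2t$. By ($*$), one of these values differs from the sums at the other ends of its anchors:
\begin{itemize}
\item if $t\geq2$, there are at least three values and at most two are forbidden;
\item if $t\leq1$ and $\beta=4$, only the value $6$ is forbidden, and $\beta+t\leq5$;
\item if $t=1$ and $\beta=3$, one forbidden value is $6$, so $4$ or $5$ is available;
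\item in all other cases $\beta+t\leq3$, which is available.
\end{itemize}

On each pendant path of length at least $2$, choose the second weight so that the neighbour of $u$ has a different sum from $u$, and continue alternately. A pendant path of length $1$ causes no conflict, because $u$ has another blue edge. None of these choices changes a sum in a component of $H$ that was not deferred. The blue weighting is therefore neighbour sum distinguishing. \qed

\section{Proof of Theorem~\ref{ThFour}}

We may assume that $G$ is connected and has at least three vertices. Among the partitions of $V(G)$ into sets $V_1,V_2$ inducing bipartite graphs, choose one with the most edges between $V_1$ and $V_2$. Colour these edges red and the others blue. The red graph is connected, since otherwise exchanging the two sides within one red component would give a better partition. Every blue component is an induced subgraph of $G$ and is different from $G$.

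Suppose first that the red graph is bad, and hence a cactus. If there are no blue edges, take consecutive vertices $x_1,x_2,x_3$ of degree $2$ and recolour $x_1x_2$ and $x_2x_3$ blue. Both graphs are then good by Observation~\ref{ObsGood}(b), and we are done. If some vertex $v$ has a blue edge, recolour blue an outer edge of the cactus at $v$. The red graph acquires a bridge, and two blue components merge along a bridge. Both the red graph and the merged component are then good.

We have reached a colouring in which both graphs are bipartite, the red graph is good, and every bad blue component is one of the original blue components. We show how to decrease the number of bad blue components while keeping these properties.

Let $Q$ be a bad blue component. Since $G$ is connected, some vertex of $Q$ has a red edge. If an outer edge of $Q$ joins two distinct red components that are not both trivial, recolour it red. The red graph stays bipartite and good by Observation~\ref{ObsGood}(c). What remains of $Q$ is edgeless or is good by Observation~\ref{ObsGood}(b).

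Otherwise all vertices of $Q$ lie in one red component $C$, because the outer edges connect $Q$. Choose an outer edge $vw$ of $Q$. If $C$ were a path $vuw$ with no blue edge at $u$, then $Q$ would be the edge $vw$ and $G$ would be $K_3$. So Lemma~\ref{LemExchange} applies.

As $Q$ is induced, the new blue edge has exactly one end in $Q$. It is therefore a bridge of the new blue graph, which remains bipartite. Its component has at least two edges: after ($1^\circ$) it contains $Q$, and after ($2^\circ$) it contains an earlier blue edge at $u$. This component is thus good, and it contains all remaining edges of $Q$. No other non-trivial blue component changes, so the number of bad ones has decreased. Repeating this completes the proof. \qed

\section{Remarks}\label{SecRemarks}

A union of two bipartite graphs is $4$-colourable, so Theorem~\ref{ThFour} describes exactly the graphs that decompose into two bipartite $\{1,2\}$-weight colourable subgraphs. Madarasi and Szeidemann~\cite{MSz} proved that Theorem~\ref{ThTWZ} remains true for any distinct real weights $a,b$ with $ab(a+b)\neq0$. Theorem~\ref{ThFour} therefore holds for all such pairs, with the same decomposition.

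To prove Conjecture~\ref{Conj} by the method of Theorem~\ref{ThThree}, one would like to replace each edge of $N$ by two anchors. A vertex of $I$ may then carry many anchors. It may lose too many red edges, and its blue sum may equal the sum at the other end of one of its anchors. We have not found a way to exclude both problems for all graphs.

\end{document}
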